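\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{ass}{Theorem}[section]
\newtheorem{prop}[ass]{Proposition}
\newtheorem{lemma}[ass]{Lemma}
\newtheorem{prob}{Problem}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\C}{{\cal C}}
\newcommand{\F}{{\cal F}}
\newcommand{\PP}{{\cal P}}
\newcommand{\W}{{\cal W}}

\begin{document}

\title{The pieces that a packing cannot avoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family $\F$ of $k$-vertex graphs is {\em avoidable} if the pairs of vertices of every large graph can be almost completely packed with $k$-sets, none of which induces a member of $\F$. Yuster proved that almost every single graph is avoidable and raised the problem of determining all avoidable graphs.

We solve this problem for every $k \neq 4$: the unavoidable graphs are $K_k$, $K_{1,k-1}$, $K_{2,3}$, $K_{3,4}$ and their complements. For $k=4$ we show that $C_4$, its complement and $P_4$ are avoidable. The paw and its complement are then the only graphs, of any order, whose status is open. We also prove that almost all graphs can be avoided simultaneously. The largest avoidable family contains all but a $k^{-(1+o(1))k}$ fraction of the $k$-vertex graphs, and this exponent is sharp.
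\end{abstract}

\section{Introduction}

We identify a red-blue coloring of the edges of a complete graph with the graph formed by its blue edges, and write $\C(k)$ for the set of all graphs on $k$ vertices, up to isomorphism. Let $X \subseteq \C(k)$. An {\em $X$-packing} of a graph $G$ is a collection of $k$-subsets of $V(G)$, called blocks, such that each block induces a member of $X$ and any two blocks share at most one vertex. The set $X$ has the {\em asymptotic packing property} if every graph on $n$ vertices has an $X$-packing with $(1-o_n(1))\binom{n}{2}/\binom{k}{2}$ blocks. A theorem of Erd\H{o}s and Hanani \cite{EH} says that $\C(k)$ has this property.

Yuster \cite{Y-pieces} asked how much of $\C(k)$ is really needed. He called a family $\F \subseteq \C(k)$ {\em avoidable} if $\C(k) \setminus \F$ has the asymptotic packing property, and a graph $H$ avoidable if $\{H\}$ is. Note that a graph is avoidable if and only if its complement is. He found the following examples, where $K_4^-$ denotes $K_4$ with one edge removed.

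\begin{prop}[\cite{Y-pieces}]\label{p:list}
The graphs $K_k$ and $K_{1,k-1}$ for $k \ge 2$, the graphs $K_4^-$, $K_{2,3}$ and $K_{3,4}$, and the complements of all these graphs, are unavoidable.
\end{prop}

Let ${\cal U}(k)$ be the set of unavoidable graphs on $k$ vertices. The main theorem of \cite{Y-pieces} is that $|{\cal U}(k)|=o(|\C(k)|)$, and its proof applies to graphs all of whose large induced subgraphs are asymmetric. The same paper shows that for odd $k$, the graphs with all degrees in $\{2,4,\ldots,k-3\}$ form an avoidable family. In \cite{Y-vector} both results are carried over to exact decompositions with $o(n^2)$ exceptional blocks. We know of no better bound on $|{\cal U}(k)|$.

Our first result is that Proposition \ref{p:list} is the full list, with the possible exception of one complementary pair. The {\em paw} is a triangle with a pendant edge. Its complement is the disjoint union $K_1 \cup K_{1,2}$.

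\begin{theorem}\label{t:1}
Let $H$ be a graph on at least two vertices, other than the paw and its complement. Then $H$ is unavoidable if and only if it appears in Proposition \ref{p:list}. In particular, for $k=6$ and for all $k \ge 8$,
$$
{\cal U}(k)=\{K_k,\ \overline{K_k},\ K_{1,k-1},\ \overline{K_{1,k-1}}\}\;.
$$
\end{theorem}

We have not been able to decide whether the paw is avoidable. Section 5 gives an example that explains why this case is delicate.

Theorem \ref{t:1} forbids one graph at a time. Our second result shows that almost all graphs can be forbidden at once, and estimates how many must be kept. Let $s(k)$ be the least size of a subset of $\C(k)$ with the asymptotic packing property. Recall that $|\C(k)|=(1+o(1))2^{\binom{k}{2}}/k!$ (see \cite{HP}).

\begin{theorem}\label{t:2}
$2^{\binom{k}{2}}k^{-2k} \le s(k) \le 2^{\binom{k}{2}}k^{-(2-o(1))k}$. Hence $s(k)=k^{-(1+o(1))k}|\C(k)|$.
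\end{theorem}

Both theorems come from the dual of the fractional packing problem. The simplest consequence of this approach is the following criterion. A {\em card} of a graph $U$ is a subgraph $U-u$ with $u \in V(U)$. Cards are counted with multiplicity, so $U$ has $|V(U)|$ of them.

\begin{theorem}\label{t:3}
Let $k \ge 3$ and $\F \subseteq \C(k)$. If no graph on $k+1$ vertices has $k$ or more cards in $\F$, then $\F$ is avoidable.
\end{theorem}

For a single graph, Theorem \ref{t:3} leaves only the cards of vertex-transitive graphs, possibly with an isolated or universal vertex added. These are handled by a second-moment refinement (Lemma \ref{l:second}).

The dual problem concerns the $k$-sets of positive weight in an edge-weighted complete graph, so it resembles the Manickam--Mikl\'os--Singhi problem on nonnegative $k$-sums. The link between such sums and fractional covers appears in \cite{AHS}. Starting from a set of maximum weight and applying an eigenvector identity for the exchange of elements is also a known idea there; see \cite{CSS}, and \cite{FC,WL} for the recent proofs of that conjecture. We make such an identity available by optimizing a quadratic form over the simplex, in the manner of Motzkin and Straus \cite{MS}.

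Section 2 develops the dual problem and proves Theorem \ref{t:3}. Theorem \ref{t:1} is proved in Section 3 and Theorem \ref{t:2} in Section 4. Section 5 discusses exact decompositions and the paw.

\section{Fractional packings}

A {\em fractional $X$-packing} of $G$ assigns nonnegative values to the $k$-sets that induce members of $X$, so that the sets containing any given pair of vertices have total value at most $1$. Let $\nu^*_X(G)$ be the largest total value of a fractional $X$-packing, and let $\nu_X(G)$ be the largest size of an $X$-packing. We use the theorem of Haxell and R\"odl \cite{HR} and Yuster \cite{Y-families} in the form given in \cite[Lemma 2.1]{Y-pieces}.

\begin{lemma}\label{l:hr}
Fix $k \ge 2$ and $\epsilon>0$. If $n$ is sufficiently large, then $\nu^*_X(G) \le \nu_X(G)+\epsilon n^2$ for all $X \subseteq \C(k)$ and all graphs $G$ on $n$ vertices.
\end{lemma}

Let $w$ be a symmetric real function on $V \times V$. The {\em weight} of a sequence of elements of $V$, in which repetitions are allowed, is
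$$
w(x_1,\ldots,x_n)=\sum_{i<j}w(x_i,x_j)\;.
$$
The weight of a subset of $V$ is defined in the same way. A {\em witness} for $\F \subseteq \C(k)$ consists of a graph $G$ with vertex set $V$, a probability distribution $p$ on $V$ with all values positive, and a symmetric function $w$ with the following two properties.
\begin{enumerate}
\item[W1.] $\sum_{y \in V}p(y)w(x,y)=0$ for every $x \in V$.
\item[W2.] $w(x_1,\ldots,x_k)<0$ unless $x_1,\ldots,x_k$ are distinct and induce a member of $\F$.
\end{enumerate}

\begin{lemma}\label{l:witness}
Every unavoidable family has a witness. In every witness, some $k$-set has positive weight.
\end{lemma}
\Proof
Let $\F$ be unavoidable and put $X=\C(k) \setminus \F$. By Lemma \ref{l:hr}, there are $\epsilon>0$ and graphs $G_0$ of arbitrarily large order $n$ with $\nu_X^*(G_0) \le (1-\epsilon)\binom{n}{2}/\binom{k}{2}$. By linear programming duality, the pairs of vertices of $G_0$ have nonnegative costs $c(x,y)=c(y,x)$, with total $\nu^*_X(G_0)$, such that every $k$-set inducing a member of $X$ has cost at least $1$. Set $c(x,x)=1$ for all $x$. Then
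\begin{equation}\label{e:cover}
\sum_{i<j}c(x_i,x_j) \ge 1
\end{equation}
unless $x_1,\ldots,x_k$ are distinct and induce a member of $\F$.

Let $p$ minimize $\sum_{x,y}p(x)p(y)c(x,y)$ over all probability distributions on $V(G_0)$, and let $\gamma$ be the minimum. Comparison with the uniform distribution shows that for large $n$,
$$
\gamma \le \frac{2\nu_X^*(G_0)+n}{n^2} \le \frac{1-\epsilon}{\binom{k}{2}}+\frac1n < \frac{1}{\binom{k}{2}}\;.
$$
Let $V$ be the support of $p$. The sum $\sum_y p(y)c(x,y)$ is the same for all $x \in V$, since otherwise moving a little mass between two vertices of $V$ would decrease the quadratic form. Its common value is therefore $\gamma$. Take $G=G_0[V]$ and $w=\gamma-c$. Then W1 holds, and W2 follows from (\ref{e:cover}) and $\binom{k}{2}\gamma<1$.

For the second statement, draw $x_1,\ldots,x_k$ independently from $p$. The expected weight is zero by W1, and constant sequences have negative weight by W2. So some sequence has positive weight, and by W2 its entries are distinct.
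\qed

\begin{lemma}\label{l:many}
Let $n>k \ge 3$ and let $\F \subseteq \C(k)$ be unavoidable. There are a graph $Y$ on $[n]=\{1,\ldots,n\}$ and real weights on the pairs of $[n]$ such that more than $\binom{n-2}{k-2}$ of the $k$-subsets of $[n]$ have positive weight, and each of these induces a member of $\F$.
\end{lemma}
\Proof
Take a witness for $\F$, and let $(x_1,\ldots,x_k)$ have the maximum weight $M>0$ among sequences of length $k$. Consider the sequence $(x_1,\ldots,x_k,x_1)$. The weights of its $k+1$ subsequences of length $k$ add up to $k-1$ times its own weight. Two of them equal $M$ and the others are negative, so its weight is less than $2M/(k-1) \le M$. Thus $\sum_{i \le k}w(x_i,x_1)<0$.

By W1, the function $y \mapsto \sum_{i \le k}w(x_i,y)$ has mean zero, so it is positive at some vertex $x_{k+1}$. For $j=k+2,\ldots,n$, use W1 again to choose $x_j$ with $\sum_{i<j}w(x_i,x_j) \ge 0$. Then $w(x_1,\ldots,x_n)>M$.

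Give the pair $ij$ the weight $w(x_i,x_j)$, and make it an edge of $Y$ if $x_ix_j \in E(G)$. The weights of the $k$-subsets of $[n]$ add up to more than $\binom{n-2}{k-2}M$, and each is at most $M$. So more than $\binom{n-2}{k-2}$ of them are positive. By W2, each such subset induces a member of $\F$.
\qed

\vspace{3mm}
\noindent
Theorem \ref{t:3} follows from the case $n=k+1$ of Lemma \ref{l:many}.

\section{Avoidable graphs}

\subsection{A sufficient condition for a single graph}

Two vertices $u,v$ of a graph are {\em twins} if they have the same neighbors outside $\{u,v\}$. This is an equivalence relation, and each class is a clique or an independent set. An {\em $H$-card} is a card isomorphic to $H$. The next lemma allows one graph $W$ to have many $H$-cards, provided that its twin classes are small.

\begin{lemma}\label{l:second}
Let $H \in \C(k)$ and $W \in \C(k+1)$. Suppose that $W$ has exactly $N$ $H$-cards and that every other member of $\C(k+1)$ has at most $m$, where $2 \le m \le N$. Let $t$ be the largest size of a twin class of $W$. Let $a$ be the number of sets $A \subseteq V(H)$ such that adding to $H$ a vertex with neighborhood $A$ produces a copy of $W$. If
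\begin{equation}\label{e:crit}
\frac{k-1-m}{at}+\frac{m}{N} \ge 1\;,
\end{equation}
then $H$ is avoidable.
\end{lemma}
\Proof
Suppose not, and take a witness $(G,p,w)$ for $\{H\}$. For $T \subseteq V$ write $p(T)=\sum_{x \in T}p(x)$ and $\pi(T)=\prod_{x \in T}p(x)$. In this proof $S$ ranges over the $k$-subsets of $V$ and $U$ over the $(k+1)$-subsets. Let $f(S)=\max\{w(S),0\}$. By W2, $f(S)>0$ only if $S$ induces $H$. Put
$$
\Phi=\sum_S \pi(S)f(S)^2\;, \qquad \Phi'=\sum_S \pi(S)p(S)f(S)^2\;,
$$
$$
\sigma_1(U)=\sum_{u \in U}f(U-u)\;, \qquad \sigma_2(U)=\sum_{u \in U}f(U-u)^2\;.
$$
We have $\Phi>0$ by Lemma \ref{l:witness}, and $\sum_U\pi(U)\sigma_2(U)=\Phi-\Phi'$.

Suppose $f(S)>0$. Replace a vertex $u \in S$ by a vertex $y$ drawn from $p$. By W1 the resulting sequence has expected weight $w(S-u)$, and $\sum_{u \in S}w(S-u)=(k-2)f(S)$. The resulting weight equals $f(S)$ if $y=u$, is negative if $y \in S-u$, and is at most $f(S-u+y)$ if $y \notin S$. Hence
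$$
(k-2)f(S)<p(S)f(S)+\sum_{y \notin S}p(y)\sum_{u \in S}f(S-u+y)\;.
$$
Multiply by $\pi(S)f(S)$, sum over $S$, and group the terms according to $U=S+y$. This gives
\begin{eqnarray*}
(k-2)\Phi & < & \Phi'+\sum_U\pi(U)\left(\sigma_1(U)^2-\sigma_2(U)\right)\\
& = & (m-1)\Phi-(m-2)\Phi'+\sum_U\pi(U)\left(\sigma_1(U)^2-m\sigma_2(U)\right)\;.
\end{eqnarray*}
Let $\W$ be the family of sets $U$ that induce $W$. By Cauchy--Schwarz, $\sigma_1(U)^2 \le m\sigma_2(U)$ for $U \notin \W$, and $\sigma_1(U)^2 \le N\sigma_2(U)$ for $U \in \W$. Since $m \ge 2$, we obtain
\begin{equation}\label{e:first}
(k-1-m)\Phi<\left(1-\frac{m}{N}\right)\sum_{U \in \W}\pi(U)\sigma_1(U)^2\;.
\end{equation}

We now bound the last sum. For $U \in \W$ and $u \in U$, let $R(U,u)$ be the set of vertices outside $U-u$ that have the same neighbors in $U-u$ as $u$ has. Let $r(U,u)=p(R(U,u))$, which is positive because $u \in R(U,u)$. A vertex $y \in U$ lies in $R(U,u)$ only for $u=y$. If a vertex $y \notin U$ lies in both $R(U,u)$ and $R(U,v)$, then $u$ and $v$ are twins in $G[U]$. So each vertex lies in at most $t$ of the sets $R(U,u)$, and $\sum_{u \in U}r(U,u) \le t$. By Cauchy--Schwarz,
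$$
\sigma_1(U)^2 \le t\sum_{u \in U}\frac{f(U-u)^2}{r(U,u)}\;.
$$
Therefore
$$
\sum_{U \in \W}\pi(U)\sigma_1(U)^2 \le t\sum_S\pi(S)f(S)^2\sum_{u:\,S+u \in \W}\frac{p(u)}{r(S+u,u)}\;.
$$
If $S$ induces $H$, then the vertices $u$ in the inner sum have at most $a$ different neighborhoods in $S$, and those with a given neighborhood contribute exactly $1$ in total. So the right hand side is at most $at\Phi$. By (\ref{e:first}) we get $k-1-m<at(1-m/N)$, which contradicts (\ref{e:crit}).
\qed

\subsection{Graphs with many isomorphic cards}

Throughout this subsection $U$ is a graph on $k+1$ vertices and $D$ is the set of vertices $u$ with $U-u \cong H$. All vertices of $D$ have the same degree $\delta=e(U)-e(H)$. The regular case of the next lemma is a standard argument from graph reconstruction.

\begin{lemma}\label{l:transitive}
If $k \ge 3$ and $|D| \ge k$, then $U$ is vertex-transitive, or is obtained from a vertex-transitive graph by adding an isolated or a universal vertex.
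\end{lemma}
\Proof
In a $d$-regular graph, the neighbors of $u$ are the vertices whose degree becomes $d-1$ when $u$ is deleted. So an isomorphism between two cards of a regular graph extends to an automorphism.

If $U$ is regular, then $D$ therefore lies in one orbit of the automorphism group. A vertex outside this orbit is fixed by all automorphisms, so it is isolated or universal, and then $U$ is empty or complete. In either case $U$ is vertex-transitive.

If $U$ is not regular, then $V(U)=D \cup \{z\}$ where $\deg(z) \neq \delta$. For $u \in D$, the sum of the squared degrees of $U-u$ is
$$
\sum_{x \in V(U)}\deg(x)^2-\delta^2+\delta-2\sum_{x \sim u}\deg(x)\;.
$$
This does not depend on $u$. The last sum equals $\delta^2+\deg(z)-\delta$ if $u \sim z$, and equals $\delta^2$ otherwise. Hence $z$ is isolated or universal. So $U-z$ is regular and all its cards are isomorphic. By the first paragraph it is vertex-transitive.
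\qed

\vspace{3mm}
Call a graph {\em proper} if it is vertex-transitive and is neither complete nor empty. Let $H \in \C(k)$ be a card of a proper graph $W$ of degree $d$, so that $1 \le d \le k-1$. Then $H$ has $d$ vertices of degree $d-1$ and $k-d$ vertices of degree $d$. Consequently there is exactly one way to add a vertex to $H$ and obtain a regular graph, and this graph is $W$.

\begin{lemma}\label{l:type1}
Let $k \ge 4$ and let $H$ be a card of a proper graph $W$. If $|D| \ge k-1$, then either $U \cong W$, or else $k=5$, $|D|=4$, and $H$ is $K_{2,3}$ or its complement.
\end{lemma}
\Proof
For each vertex $x$ and each $u \in D \setminus \{x\}$, the degree of $x$ in $U-u$ is $d-1$ or $d$. So all degrees in $U$ belong to $\{d-1,d,d+1\}$. Call a vertex {\em high} if it has degree $d+1$ and {\em low} if it has degree $d-1$. A high vertex $x$ is adjacent to all of $D \setminus \{x\}$, and a low vertex has no neighbor in $D$. Let $h$ and $\ell$ be the numbers of high and low vertices. Since $e(U)=e(W)+\delta-d$, we have $h-\ell=2(\delta-d)$.

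Suppose $\delta=d$. If $U$ is regular, then $U \cong W$. Otherwise, as at most two vertices lie outside $D$, there are exactly two such vertices, one high and one low. Their degrees differ by $2$. They also differ by $|D|=k-1 \ge 3$, a contradiction.

Suppose $\delta \neq d$. Taking complements interchanges high and low vertices, so we may assume that $\delta=d-1$. Then $3 \le |D| \le \ell=h+2$, and the high vertices lie outside $D$. So $h \in \{1,2\}$.

If $h=1$, then $|D|=3$, $k=4$ and $W=C_5$. The high vertex has degree $3$ and the vertices of $D$ have degree $1$, so together they form a component of $U$. The fifth vertex is then isolated, whereas its degree is at least $d-1=1$.

If $h=2$, then both vertices outside $D$ are high, so $|D|=\ell=4$ and $k=5$. The vertices of $D$ are adjacent exactly to the two high vertices. Hence $d=3$, the high vertices have degree $4$, and $U=K_{2,4}$. Thus $H=K_{2,3}$.
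\qed

\begin{lemma}\label{l:type2}
Let $k \ge 5$ and $H=K_1 \cup H'$, where $H'$ is a card of a proper graph $W'$ on $k$ vertices. If $|D| \ge k-1$, then $U \cong K_1 \cup W'$.
\end{lemma}
\Proof
Let $d$ be the degree of $W'$. Then $H$ has maximum degree $d$ and has $d(k-2)/2>1$ edges.

Suppose that $U$ has no isolated vertex. Since $H$ has one, each $u \in D$ has a neighbor of degree $1$, and these neighbors are distinct for distinct $u$. As $|D|>2$, one of them lies in $D$, so $\delta=1$. Thus every vertex of $D$ lies in a component that is a single edge. At most two vertices remain, and they are not isolated, so $U$ is a perfect matching. Then $d=1$ and $H$ has exactly one isolated vertex. But for $d=1$ the graph $K_1 \cup H'$ has two, a contradiction.

So $U$ has an isolated vertex $z$. If $z \in D$, then $\delta=0$ and $U$ has at most one edge, which is impossible. Hence $U-z$ has at least $k-1$ $H'$-cards. Apply Lemma \ref{l:type1} with $k-1$ in place of $k$. Its exceptional case does not arise, since there $k-1=5$ and there are only four $H'$-cards. Therefore $U-z \cong W'$.
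\qed

\subsection{Proof of Theorem \ref{t:1}}

All graphs on two or three vertices appear in Proposition \ref{p:list}. So let $k \ge 4$, and let $H \in \C(k)$ be neither a graph from that proposition nor the paw or its complement. We show that $H$ is avoidable.

By Theorem \ref{t:3}, we may assume that some graph $W$ on $k+1$ vertices has at least $k$ $H$-cards. By Lemma \ref{l:transitive}, after taking complements if necessary, either $W$ is vertex-transitive, or $W=K_1 \cup W'$ with $W'$ vertex-transitive and $H=K_1 \cup H'$ for a card $H'$ of $W'$. The vertex-transitive graph in question is proper, since otherwise $H$ is complete, empty, or the complement of a star. In the second alternative $k \ge 5$, since the only proper graphs on four vertices are $2K_2$ and $C_4$, and these give the complements of $K_4^-$ and of the paw.

The twin classes of a proper graph have equal size, and there are at least two of them. If there are exactly two, then the graph is $K_{s,s}$ or its complement. This leaves four cases, and in each we verify (\ref{e:crit}).

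\vspace{2mm}
\noindent
{\bf Case 1: $W$ is proper and has at least three twin classes.}
Here $a=1$, $N=k+1$ and $t \le (k+1)/3$. By Lemma \ref{l:type1} we may take $m=k-2$. The left hand side of (\ref{e:crit}) is at least $\frac{3}{k+1}+\frac{k-2}{k+1}=1$.

\vspace{2mm}
\noindent
{\bf Case 2: $W$ is $K_{s,s}$ or its complement.}
We may assume that $W=K_{s,s}$, so $H=K_{s-1,s}$ and $k=2s-1$. As $k \ge 4$ and $H$ is neither $K_{2,3}$ nor $K_{3,4}$, we have $s \ge 5$. Here $a=1$, $N=2s$ and $t=s$.

If a graph $U$ has at least four $H$-cards, then any three of its vertices lie in a common $H$-card, and so span zero or two edges. Hence $U$ is complete bipartite, and it is $K_{s,s}$ or $K_{s-1,s+1}$. The latter has $s+1$ $H$-cards, so we may take $m=s+1$. The left hand side of (\ref{e:crit}) is $\frac{s-3}{s}+\frac{s+1}{2s}=\frac{3s-5}{2s} \ge 1$.

\vspace{2mm}
\noindent
{\bf Case 3: $W=K_1 \cup W'$, where $W'$ is proper of degree at least $2$.}
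Here $N=k$ and $t \le k/2$. The graph $H$ has a unique isolated vertex. A vertex added to $H$ so as to form $W$ must leave this vertex isolated and make $H'$ regular, so $a=1$. By Lemma \ref{l:type2} we may take $m=k-2$. The left hand side of (\ref{e:crit}) is at least $\frac{2}{k}+\frac{k-2}{k}=1$.

\vspace{2mm}
\noindent
{\bf Case 4: $W=K_1 \cup W'$, where $W'$ is a perfect matching.}
Now $k \ge 6$, and $H$ consists of $k/2-1$ disjoint edges and two isolated vertices. Here $a=2$, $N=k$ and $t=2$.

If $U$ has at least four $H$-cards, then any three of its vertices span at most one edge. So $U$ consists of $k/2$ or $k/2-1$ disjoint edges together with isolated vertices. In the first case $U \cong W$, and in the second $U$ has only three $H$-cards. So we may take $m=3$. The left hand side of (\ref{e:crit}) is $\frac{k-4}{4}+\frac{3}{k}=1+\frac{(k-2)(k-6)}{4k} \ge 1$.

\vspace{2mm}
In every case, Lemma \ref{l:second} shows that $H$ is avoidable.
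\qed

\section{Proof of Theorem \ref{t:2}}

\subsection{The lower bound}

Suppose that $|X|<2^{\binom{k}{2}}k^{-2k}$, and let $q=\binom{k}{2}+1 \le k^2$. In a uniformly random graph on $[q]$, the expected number of induced copies of members of $X$ is at most $|X|q^k2^{-\binom{k}{2}}<1$. So some graph on $[q]$ has no such copy.

Blow up each of its vertices to an independent set of size $n/q$. In the resulting graph, every block of an $X$-packing contains two vertices from the same part. The number of blocks is therefore at most
$$
q\binom{n/q}{2} \le \frac1q\binom{n}{2}=\left(1-\frac1q\right)\frac{\binom{n}{2}}{\binom{k}{2}}\;.
$$
Hence $X$ does not have the asymptotic packing property.

\subsection{The upper bound}

Fix $0<\eta<1/11$, let $k$ be sufficiently large in terms of $\eta$, and put
$$
n=k^3\;, \qquad r=\lceil \eta k\rceil\;, \qquad L=\lceil (\ln k)^2\rceil\;.
$$
Call a graph in $\C(k)$ {\em repetitive} if it has a set $Q$ of $r$ vertices such that the other $k-r$ vertices have at most $k-r-L$ different neighborhoods in $Q$. Let $X_0$ be the set of repetitive graphs.

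A repetitive graph can be labeled so that $Q=[r]$ and each of the last $L$ vertices has the same neighborhood in $Q$ as one of $r+1,\ldots,k-L$. Hence
\begin{equation}\label{e:x0}
|X_0| \le k^L\,2^{\binom{k}{2}-rL} \le 2^{\binom{k}{2}}k^{-2k}\;.
\end{equation}
The next lemma shows that a dense family of $k$-sets induces either a repetitive graph or many different graphs.

\begin{lemma}\label{l:diverse}
Let $Y$ be a graph on $[n]$, and let $\PP$ be a family of at least $n^{-2}\binom{n}{k}$ $k$-subsets of $[n]$, none of which induces a repetitive graph. Then the members of $\PP$ induce at least $k^{(1-11\eta)k}$ pairwise non-isomorphic graphs.
\end{lemma}
\Proof
By averaging, there is an $r$-set $Q$ such that a uniformly random $(k-r)$-subset $I$ of $[n]\setminus Q$ satisfies $Q \cup I \in \PP$ with probability at least $n^{-2}$. Partition $[n] \setminus Q$ into classes according to the neighborhood in $Q$. Call a class {\em large} if it has more than $k^{1+\eta}$ vertices, and let $B$ be the union of the large classes. We claim that
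\begin{equation}\label{e:large}
\Pr\left[Q \cup I \in \PP \text{ and } |I \cap B| \ge 2r\right] \le \tfrac12 n^{-2}\;.
\end{equation}

Condition on a value of $|I \cap B|$ that is at least $2r$, and expose the vertices of $I \cap B$ in random order. Call a vertex a {\em repeat} if its class has already been met. If $Q \cup I \in \PP$, then there are fewer than $L$ repeats, so the first $r$ vertices meet at least $r/2$ classes. Once this has happened, each of the next $r$ vertices is a repeat with conditional probability at least
$$
\theta=\frac{(r/2)k^{1+\eta}-k}{n} \ge \frac{\eta k^{\eta-1}}{4}\;,
$$
whatever the earlier vertices are. The probability that fewer than $L$ of them are repeats is at most
$$
\binom{r}{L}(1-\theta)^{r-L} \le k^L\exp(-\eta^2k^\eta/8) \le \tfrac12 n^{-2}\;.
$$
This proves (\ref{e:large}).

It follows that the number of sets $I$ with $Q \cup I \in \PP$ and $|I \cap B|<2r$ is at least
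$$
\tfrac12 n^{-2}\binom{n-r}{k-r} \ge \tfrac12 k^{2k-2r-6}\;.
$$
We bound the number of these for which $Q \cup I$ induces a given graph $H$. In an isomorphism from $H$ to $Y[Q \cup I]$, the preimages of the vertices of $Q$ can be chosen in at most $k^r$ ways. This choice determines the class of the image of every other vertex, and fewer than $2r$ of these images lie in large classes. So the images can be chosen in at most $n^{2r}k^{(1+\eta)k}$ ways. Altogether $H$ arises from at most $k^{7r+(1+\eta)k}$ of the sets $I$. The number of different graphs is thus at least $\frac12 k^{(1-\eta)k-9r-6} \ge k^{(1-11\eta)k}$.
\qed

\vspace{3mm}
Call a pair $(Y,\PP)$ {\em admissible} if it satisfies the assumptions of Lemma \ref{l:diverse} and $\PP$ is the family of all $k$-sets of positive weight under some real weighting of the pairs of $[n]$. Such a family is cut out by an open halfspace through the origin from a fixed set of $\binom{n}{k}$ points in ${\mathbb R}^{\binom{n}{2}}$. These halfspaces have VC-dimension $\binom{n}{2}$, and a set system of VC-dimension $d$ on $P$ points has at most $(P+1)^d$ members \cite{Sauer}. So the number of admissible pairs is at most $2^{n^2}n^{kn^2}=\exp(O(k^7\ln k))$.

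Form $X_1$ by including each member of $\C(k)$ independently with probability $\rho=k^{8-(1-11\eta)k}$. For an admissible pair $(Y,\PP)$, Lemma \ref{l:diverse} shows that the probability that no set in $\PP$ induces a member of $X_1$ is at most $\exp(-k^8)$. By the union bound and Markov's inequality, we can fix $X_1$ so that $|X_1| \le 2\rho|\C(k)|$ and every admissible pair has a set that induces a member of $X_1$.

Suppose that $\F=\C(k) \setminus (X_0 \cup X_1)$ is unavoidable. Since $\binom{n-2}{k-2} \ge n^{-2}\binom{n}{k}$, Lemma \ref{l:many} gives an admissible pair all of whose sets induce members of $\F$. This contradicts the choice of $X_1$. So $X_0 \cup X_1$ has the asymptotic packing property, and by (\ref{e:x0}),
$$
s(k) \le 2^{\binom{k}{2}}k^{-2k}+2\rho|\C(k)| \le 2^{\binom{k}{2}}k^{-(2-12\eta)k}\;.
$$
As $\eta$ is arbitrary, Theorem \ref{t:2} follows.
\qed

\section{Concluding remarks and open problems}

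Theorem \ref{t:3} gives a short proof of the result of \cite{Y-pieces} on even degrees. Let $\F$ consist of the $k$-vertex graphs whose degrees are all even and lie strictly between $0$ and $k-1$. If $U-u \in \F$, then the neighbors of $u$ are exactly the other vertices of odd degree in $U$. If this holds for $k$ vertices $u$, then the remaining vertex is adjacent to all of them or to none. It then has degree $k-1$ or $0$ in their cards, which is impossible. So $\F$ is avoidable.

A graph $H \in \C(k)$ is {\em decomposition avoidable} if, for all large $n$ for which $K_n$ has a $K_k$-decomposition, every graph on $n$ vertices has such a decomposition with no block inducing $H$. Yuster \cite{Y-pieces} showed that $C_4$ is not decomposition avoidable, and suggested that this notion may be strictly stronger than avoidability. Theorem \ref{t:1} confirms that it is, since $C_4$ is avoidable.

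Our argument does not reach the paw. Its complement $H=K_1 \cup K_{1,2}$ occurs four times as a card of $K_1 \cup C_4$ and three times as a card of $K_1 \cup K_{1,3}$, so (\ref{e:crit}) fails. The following example shows that the paw is at best on the boundary of avoidability.

\begin{prop}\label{p:paw}
For every $n \equiv 1 \bmod 12$ there is a graph on $n$ vertices for which every $K_4$-decomposition has at least $(n-1)/4$ blocks inducing $K_1 \cup K_{1,2}$.
\end{prop}
\Proof
Write $n=6s+1$. Take disjoint sets $A,B,C$ of sizes $s+1,3s,2s$, and let the edges be all the pairs between $B$ and $C$. Give the pairs inside $A,B,C$ the weights $-9,-1,-3$, and the pairs of types $AB,AC,BC$ the weights $1,3,1$. The total weight is $9s$. The $4$-sets of types $ABBC$ and $ABCC$ induce $K_1 \cup K_{1,2}$ and have weight $6$. Those of types $AABC$, $AACC$, $ABBB$, $ACCC$, $BBBC$ and $BBCC$ have weight $0$, and the other seven types have negative weight. So a decomposition has at least $9s/6=(n-1)/4$ blocks of the first two types.
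\qed

\vspace{3mm}
In this example the quadratic term of the total weight is exactly zero. A proof that the paw is avoidable therefore has no room to spare. We expect that the answer to the remaining problem is positive, in which case Proposition \ref{p:list} lists all the unavoidable graphs.

\begin{prob}
Is the paw avoidable?
\end{prob}

\end{document}
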